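\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\im}{\opname{im}}
\newcommand{\tr}{\opname{tr}}
\newcommand{\conv}{\opname{conv}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\rankv}{\underline{\opname{rank}}\,}
\newcommand{\Z}{\mathbb{Z}}
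\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cb}{\mathcal{B}}

\begin{document}

\title[Newton polytopes and denominator vectors]{Cluster algebras arising from $2$-Calabi--Yau categories: Newton polytopes and denominator vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a skew-symmetrizable cluster algebra whose exchange relations are realized by rigid objects of a Hom-finite $2$-Calabi--Yau triangulated category. The ground field is arbitrary, loops are allowed, and the category need not contain a cluster-tilting object. For every initial seed, we prove that the Newton polytope of each $F$-polynomial is the convex hull of the rank vectors of the submodules of the corresponding module. This gives a denominator theorem for every such realization, and contains the theorem of Fu, Geng and Liu on cluster tubes. We also show that exchange compatibility in the sense of Buan, Marsh and Reiten fails by at most one, for exchange pairs with one-dimensional extension space, once dimension is replaced by the corank of a general radical endomorphism.
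\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
A denominator theorem expresses the denominator vector of a cluster variable in terms of a module. The model is the theorem of Caldero and Keller \cite{CK2}: for an acyclic quiver, denominator vectors are dimension vectors. This equality does not survive a change of initial seed. Buan, Marsh and Reiten \cite{BMR} traced it to a property which they called exchange compatibility, and showed that this property already fails in affine type. The discrepancy was studied by Buan and Marsh \cite{BM} in affine type and by Yurikusa \cite{Yu} for surfaces. For skew-symmetric cluster algebras there is a general answer. By \cite{DWZ}, each $F$-polynomial is a generating function of submodules over a Jacobian algebra, and Fei \cite{Fei1,Fei2} described its Newton polytope and its tropicalization in terms of submodules and general presentations.

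Less is known for skew-symmetrizable cluster algebras. The categories which model them may have loops, may be defined over a field which is not algebraically closed, and may have no cluster-tilting objects. Cluster tubes \cite{BMV}, which model type $\mathrm C$, have loops and no cluster-tilting objects. Fu, Geng and Liu \cite{FGL} checked exchange compatibility in cluster tubes case by case, and deduced that denominator vectors of type $\mathrm C$ are rank vectors for every initial seed. Caldero--Chapoton formulas have been proved for particular families of models, see for instance \cite{Dem,Ru,GLS,FGL2}.

In this paper we work directly with the exchange triangles and the Calabi--Yau property. These turn out to determine the Newton polytopes, and hence the denominator vectors, with no need for a cluster character or for any knowledge of the indecomposable objects.

\subsection{Main results}
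Let $K$ be a field and $\cc$ a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated $K$-category with suspension $\Sigma$. Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ matrix placed at a vertex $t_0$ of the $n$-regular tree $\T_n$, and let $B_t=(b^t_{ij})$ be the matrices obtained from it by mutation.

\begin{definition}\label{d:real}
A \emph{realization} of $B$ in $\cc$ assigns to each $t\in\T_n$ a basic rigid object $T_t=\bigoplus_{j=1}^nT_{j;t}$ with indecomposable summands $T_{j;t}$, subject to the following condition. If $t$ and $t'$ are joined by an edge labeled $k$, then $T_{j;t'}=T_{j;t}$ for $j\ne k$, and for $M=T_{k;t}$ and $M^*=T_{k;t'}$ there are triangles
\begin{equation}\label{e:exch}
\xi:\ M^*\to U\to M\xrightarrow{\varepsilon}\Sigma M^*,\qquad
\xi':\ M\to U'\to M^*\xrightarrow{\varepsilon'}\Sigma M
\end{equation}
with $U=\bigoplus_jT_{j;t}^{[b^t_{jk}]_+}$ and $U'=\bigoplus_jT_{j;t}^{[-b^t_{jk}]_+}$.
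\end{definition}

Every cluster structure in the sense of \cite{BMV} with exchange matrix $B$ gives a realization. In particular, cluster tubes do, and so do the cluster categories of Jacobi-finite non-degenerate quivers with potential \cite{Am,KY}.

Fix a realization and write $T_{t_0}=\Sigma T$, where $T=\bigoplus_iT_i$. The exchange triangles at $t_0$ give triangles
\begin{equation}\label{e:init}
T_i^*\xrightarrow{a_i}U_i\xrightarrow{b_i}T_i\xrightarrow{\omega_i}\Sigma T_i^*,\qquad
T_i\xrightarrow{a_i'}U_i'\xrightarrow{b_i'}T_i^*\xrightarrow{\omega_i'}\Sigma T_i .
\end{equation}
Put $\Gamma=\End(T)$, $H=\Hom(T,-)$ and $r_i=\dim\Ext^1(T_i,T_i^*)$. For a right $\Gamma$-module $L$, let $L_i=\Hom_\Gamma(HT_i,L)$ and define the \emph{rank vector}
\[
\rankv L=(\dim L_1/r_1,\dots,\dim L_n/r_n)\in\mathbb Q^n .
\]
For locally free modules arising from cluster tubes, this is the rank vector of \cite{FGL}. Our first result is a tropical Caldero--Chapoton formula.

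\begin{theorem}\label{t:newton}
For all $t$ and $j$, the Newton polytope of the $F$-polynomial $F_{j;t}$ is
\[
\conv\{\rankv L\mid L\text{ is a submodule of }HT_{j;t}\}.
\]
\end{theorem}

In particular, the degree of $F_{j;t}$ in $y_i$ is $\dim\Hom(T_i,T_{j;t})/r_i$. The $g$-vectors and $c$-vectors are also given by ranks of linear maps attached to the exchange triangles (Theorem~\ref{t:gc}). Combining these descriptions, we obtain the denominator theorem.

\begin{theorem}\label{t:den}
Let $M=T_{j;t}$, and let $(d_i)$ and $(g_i)$ be the denominator vector and the $g$-vector of the cluster variable $x_{j;t}$.
\begin{enumerate}
\item We have $d_i=\max_{L\subseteq HM}\bigl(-g_i-(B\cdot\rankv L)_i\bigr)$.
\item If $K$ is infinite, then
\[
d_i=-g_i+\frac1{r_i}\min_{\eta:U_i'\to U_i}\dim\ker\Hom(\eta,M).
\]
\item Suppose that $K$ is infinite and that every composite $T_i\to\Sigma^{-1}M\to T_i$ factors through $\add(T/T_i)$. Put $\gamma_i=a_ib_i':U_i'\to U_i$. Then
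\[
r_id_i=\dim\Hom(T_i,M)-\Bigl(\max_{\eta:U_i'\to U_i}\rk\Hom(\eta,M)-\rk\Hom(\gamma_i,M)\Bigr).
\]
\end{enumerate}
\end{theorem}

The factorization hypothesis in (3) is automatic if $\Gamma$ has no loop at $i$ and $M\not\cong\Sigma T_i$. The gap between rank vector and denominator vector then measures how far the distinguished morphism $\gamma_i$ is from having maximal rank on $M$.

The same method gives a multiplication formula which needs no cluster structure. Let $T$ be any basic rigid object of $\cc$, let $H=\Hom(T,-)$, and for $N\in\cc$ put $P(N)=\conv\{\dimv L\mid L\subseteq HN\}$. For a triangle $\xi:N'\to E_\xi\to N\to\Sigma N'$, let $\mathbf c_\xi$ be the dimension vector of the kernel of $HN'\to HE_\xi$.

\begin{theorem}\label{t:mult}
If $M,N\in\cc$ and $\Ext^1(M,N)\neq0$, then
\[
P(M)+P(N)=\conv\bigcup_\xi\bigl(\mathbf c_\xi+P(E_\xi)\bigr),
\]
where $\xi$ runs through the non-split triangles with end terms $M$ and $N$, in either order.
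\end{theorem}

The formulas of Theorem~\ref{t:den} involve the neighbours of $T_i$. One may ask how much can be read from the $\End(T_i)$-module $\Hom(T_i,M)$ alone. For an indecomposable rigid object $X$, put
\[
\kappa_X(N)=\min_{\rho\in\rad\End(X)}\dim\ker\Hom(\rho,N).
\]
If $\End(X)=K$, this is the function $\dim\Hom(X,-)$ considered in \cite{BMR}.

\begin{theorem}\label{t:kappa}
Let $K$ be algebraically closed. Let $M$ and $M^*$ be rigid objects with $\dim\Ext^1(M,M^*)=1$, and let $U$ and $U'$ be the middle terms of the two non-split triangles between them. For every indecomposable rigid $X$, one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa_X(M)+\kappa_X(M^*)=\max\{\kappa_X(U),\kappa_X(U')\}$;
\item[(b)] $\kappa_X(M)+\kappa_X(M^*)-1=\kappa_X(U)=\kappa_X(U')$.
\end{enumerate}
\end{theorem}

Case (b) occurs when $\Sigma X$ itself is exchanged, which accounts for the denominator $-1$ of an initial variable. Example~\ref{ex:torus} shows that it can also occur elsewhere.

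Let us say what is new and what is not. For Jacobian algebras of non-degenerate potentials over $\mathbb C$, Theorem~\ref{t:newton} and parts (1) and (2) of Theorem~\ref{t:den} follow from \cite{DWZ,Fei1,Fei2}. The contribution here is that they hold for every realization. The polytopes $P(N)$ are the Harder--Narasimhan polytopes of \cite{BKT}, and Theorem~\ref{t:mult} is a tropical counterpart of the multiplication formula of \cite{CK1}. A combinatorial approach to the Newton polytopes of $F$-polynomials is developed in \cite{LP}. The categorical descriptions of $g$-vectors, $c$-vectors and degrees of $F$-polynomials are known in many settings, see \cite{DK,FGL,FuGy,GP}; we prove the versions that we need.

Our proofs use several earlier ideas. General presentations are due to Derksen and Fei \cite{DF}. Proposition~\ref{p:compat} is modeled on the mutation of indices by Dehy and Keller \cite{DK} and of generic cones by Plamondon \cite{Pl}. Formula \eqref{e:palu} is a form of Palu's formula for the index \cite{Pa}. Guo \cite{Guo} obtained solutions of the tropical exchange relations from $2$-Calabi--Yau categories.

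Two questions discussed in \cite{FGL} lie outside our results. We do not construct a realization of an arbitrary skew-symmetrizable matrix, and we do not decide whether denominator vectors separate cluster monomials.

Section~\ref{s:prelim} collects background. In Section~\ref{s:compat} we prove exchange compatibility for general morphisms, and Theorem~\ref{t:mult}. Section~\ref{s:gc} treats $g$-vectors and $c$-vectors. The remaining theorems are proved in Section~\ref{s:den}.

\subsection*{Convention}
Dimensions and ranks are taken over $K$, and $gf$ means $f$ followed by $g$. We write $[x]_+=\max\{x,0\}$, applied entrywise to vectors. The multiplicity of an indecomposable $Y$ in an object $A$ is $[A:Y]$. For classes of objects $\mathcal X$ and $\mathcal Y$, the class $\mathcal X*\mathcal Y$ consists of the objects $E$ admitting a triangle $X\to E\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative by the octahedral axiom.

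\section{Preliminaries}\label{s:prelim}

\subsection{Recollection on cluster algebras}
Our reference is \cite{FZ}. Take principal coefficients $y_1,\dots,y_n$ at $t_0$. Let $G_t$ and $C_t=(c^t_{ik})$ be the matrices whose columns are the $g$-vectors $\mathbf g_{k;t}$ and the $c$-vectors $\mathbf c_{k;t}$. At $t_0$ both are the identity matrix, and $F_{j;t_0}=1$. If $t$ and $t'$ are joined by an edge labeled $k$, then
\begin{equation}\label{e:grec}
\mathbf g_{k;t}+\mathbf g_{k;t'}=\sum_j[b^t_{jk}]_+\mathbf g_{j;t}-B[\mathbf c_{k;t}]_+ .
\end{equation}
If $D$ is a positive diagonal matrix such that $DB$ is skew-symmetric, then by \cite{NZ,GHKK}
\begin{equation}\label{e:dual}
G_t^{\top}DC_t=D .
\end{equation}
For a polynomial $F$ and $v\in\mathbb R^n$, let $F[v]$ be the maximum of $\langle v,e\rangle$ over the exponents $e$ occurring in $F$. The $F$-polynomials have non-negative coefficients \cite{GHKK}, so their exchange relation gives
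\begin{equation}\label{e:Frec}
F_{k;t}[v]+F_{k;t'}[v]=\max_{\sigma=\pm1}\Bigl(\langle v,[\sigma\mathbf c_{k;t}]_+\rangle+\sum_j[\sigma b^t_{jk}]_+F_{j;t}[v]\Bigr).
\end{equation}
Finally, $x_{j;t}=x^{\mathbf g_{j;t}}F_{j;t}(\hat y)$, where $\hat y_l=y_l\prod_ix_i^{b_{il}}$. Denominator vectors do not depend on the coefficients. Hence those of $x_{j;t}$ are given by
\begin{equation}\label{e:d}
d_i=\max\{-g_i-(Be)_i\mid e\text{ occurs in }F_{j;t}\}.
\end{equation}

\subsection{Exchange triangles}
We use the $2$-Calabi--Yau property in the following form. There are linear maps $\tr_Y:\Hom(Y,\Sigma^2Y)\to K$ such that
\[
\tr_Y(gf)=\tr_N(\Sigma^2f\circ g)\qquad\text{for } f:Y\to N,\ g:N\to\Sigma^2Y,
\]
and this pairing between $\Hom(Y,N)$ and $\Hom(N,\Sigma^2Y)$ is perfect.

Let $\xi:N'\to E\to N\xrightarrow{\varepsilon}\Sigma N'$ be a triangle. For an object $Y$ and a function $\varphi$ on objects, put
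\[
u_\xi(Y)=\rk\Hom(Y,\varepsilon),\qquad \Delta_\xi\varphi=\varphi(N')+\varphi(N)-\varphi(E).
\]
Note that $u_\xi(\Sigma Y)$ is the dimension of the kernel of $\Hom(Y,N')\to\Hom(Y,E)$. In the notation of \eqref{e:exch}, put $r_{k;t}=\dim\Ext^1(M,M^*)$, so that $r_{k;t}=r_{k;t'}$ and $r_{i;t_0}=r_i$.

\begin{lemma}\label{l:basic}
For the triangles \eqref{e:exch}, we have $u_\xi(T_{j;t})=\delta_{jk}r_{k;t}$ and $u_{\xi'}(T_{j;t})=0$. Moreover, $r_{k;t}$ is the codimension in $\End(M)$ of the ideal of morphisms factoring through $\add U$. In particular, $r_{k;t}>0$.
\end{lemma}

\begin{proof}
Since $\Hom(T_t,\Sigma U)=0$, the map $\Hom(T_{j;t},\varepsilon)$ is surjective. Its target vanishes for $j\ne k$. For $j=k$, its kernel consists of the morphisms factoring through $U\to M$. As $\Hom(U,\Sigma M^*)=0$, these are all the morphisms factoring through $\add U$. Finally, $u_{\xi'}(T_{j;t})=0$ because $\Hom(T_t,\Sigma M)=0$.
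\end{proof}

\subsection{General morphisms}
For a morphism $\eta:A'\to A$ and an object $N$, put
\[
k_\eta(N)=\dim\ker\bigl(\Hom(\eta,N):\Hom(A,N)\to\Hom(A',N)\bigr).
\]
We call $\eta$ \emph{general for $N$} if, for every $v:A\to N$ with $v\eta=0$ and every $\zeta:A'\to A$, the morphism $v\zeta$ factors through $\eta$. A morphism is general for a direct sum if and only if it is general for each summand.

\begin{remark}\label{r:max}
Let $K$ be infinite, and suppose that $\eta$ minimizes $k_\eta(N)$ on a linear subspace $J$ of $\Hom(A',A)$. Then $v\zeta$ factors through $\eta$ whenever $v\eta=0$ and $\zeta\in J$. Otherwise $\Hom(\eta+s\zeta,N)$ would have larger rank for all but finitely many $s\in K$. In particular, a morphism minimizing $k_\eta(N)$ on all of $\Hom(A',A)$ is general for $N$.
\end{remark}

We need the following theorem on non-commutative rank \cite{FR,IQS}. Let $\cb$ be a linear space of maps $V\to V'$ between finite-dimensional vector spaces, and let
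\[
\delta=\max_{W\subseteq V}(\dim W-\dim\cb W).
\]
Then, for some $m\geq1$, an element of $\cb\otimes M_m(K)$, viewed as a map $V^m\to V'^m$, has kernel of dimension $m\delta$. The case of a finite field follows from that of its algebraic closure. Indeed, the smallest maximizing subspace is Galois stable, so $\delta$ does not change, and a finite extension of $K$ embeds in a matrix algebra over $K$.

Let $T=\bigoplus_{i=1}^nT_i$ be basic and rigid. For $\theta\in\Z^n$, put
\[
h_\theta(N)=\max_{L\subseteq HN}\langle\theta,\dimv L\rangle .
\]
This is the support function of $P(N)$, and it is additive on direct sums. The \emph{weight} of a morphism $A'\to A$ in $\add T$ is the vector with entries $[A:T_i]-[A':T_i]$. If $\eta$ has weight $\theta$, then $\Hom(\eta,N)$ maps $\Hom_\Gamma(HA,L)$ into $\Hom_\Gamma(HA',L)$ for each submodule $L$ of $HN$. Therefore $k_\eta(N)\ge h_\theta(N)$. We call $\eta$ \emph{optimal for $N$} if equality holds. Optimality for a direct sum is equivalent to optimality for each summand, and a direct sum of morphisms which are optimal for $N$ and have weights in $\Z_{>0}\theta$ is optimal for $N$.

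\begin{lemma}\label{l:optimal}
For all $\theta$ and $N$, there are $m\geq1$ and a morphism of weight $m\theta$ which is optimal for $N$. A morphism which is optimal for $N$ is general for $N$.
\end{lemma}

\begin{proof}
Take $A=\bigoplus_iT_i^{[\theta_i]_+}$ and $A'=\bigoplus_iT_i^{[-\theta_i]_+}$, and let $\cb$ consist of the maps $\Hom(\eta,N)$ with $\eta:A'\to A$. Given a subspace $W$ of $\Hom(A,N)=\Hom_\Gamma(HA,HN)$, let $L$ be the sum of the images of its elements. Then $W\subseteq\Hom_\Gamma(HA,L)$, and $\cb W=\Hom_\Gamma(HA',L)$ because $HA'$ is projective. It follows that $\delta=h_\theta(N)$, and the first assertion follows from the theorem just quoted.

Now let $\eta:A'\to A$ be optimal for $N$, and let $L$ attain the maximum for its weight. By counting dimensions, $\Hom_\Gamma(HA,L)$ contains the kernel of $\Hom(\eta,N)$ and is mapped onto $\Hom_\Gamma(HA',L)$. If $v\eta=0$, then $v\zeta$ lies in the latter space for every $\zeta$, and so factors through $\eta$.
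\end{proof}

\section{General morphisms and mutations}\label{s:compat}

Throughout this section, a morphism $\eta$ is completed to a triangle
\begin{equation}\label{e:cone}
A'\xrightarrow{\eta}A\xrightarrow{\iota}Z\xrightarrow{p}\Sigma A'.
\end{equation}

\subsection{A rank identity}
The first lemma holds in every Hom-finite triangulated category.

\begin{lemma}\label{l:identity}
For every morphism $\eta$ and every triangle $\xi:N'\to E\to N\xrightarrow{\varepsilon}\Sigma N'$,
\[
\Delta_\xi k_\eta=u_\xi(Z)+u_\xi(\Sigma A)-u_\xi(\Sigma A').
\]
\end{lemma}

\begin{proof}
Write $u=u_\xi$. Let $w$ be the rank of the map $\Hom(\Sigma A',N)\to\Hom(Z,\Sigma N')$ given by $f\mapsto\varepsilon fp$. We compute the image and the kernel of the induced map
\[
\psi:\ker\Hom(\eta,E)\to\ker\Hom(\eta,N).
\]
Composition with $\iota$ maps $\Hom(Z,E)$ onto the source of $\psi$, and identifies the target with $\Hom(Z,N)/\Hom(\Sigma A',N)p$. The image of $\Hom(Z,E)$ in $\Hom(Z,N)$ is the kernel of $\Hom(Z,\varepsilon)$. So the cokernel of $\psi$ has dimension $u(Z)-w$, and
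\[
\dim\im\psi=k_\eta(N)-u(Z)+w .
\]
For an object $Y$, let $I(Y)$ be the kernel of $\Hom(Y,N')\to\Hom(Y,E)$. It has dimension $u(\Sigma Y)$, and
\[
\ker\psi\cong\{v:A\to N'\mid v\eta\in I(A')\}/I(A).
\]
The space $\Sigma I(A')$ equals $\varepsilon\circ\Hom(\Sigma A',N)$, and a morphism $\Sigma A'\to\Sigma N'$ is annihilated by $p$ exactly when it factors through $\Sigma\eta$. Hence $I(A')\cap\im\Hom(\eta,N')$ has dimension $u(\Sigma A')-w$, and
\[
\dim\ker\psi=k_\eta(N')+u(\Sigma A')-w-u(\Sigma A).
\]
The two dimensions add up to $k_\eta(E)$, which gives the identity.
\end{proof}

The Calabi--Yau property enters through the next lemma.

\begin{lemma}\label{l:vanish}
Suppose that $A\oplus A'$ is rigid.
\begin{enumerate}
\item A morphism $\vartheta:Z\to\Sigma Z$ with $\Sigma p\circ\vartheta\iota=0$ has the form $\Sigma(\iota\zeta)\circ p$ for some $\zeta:A'\to A$.
\item Let $\vartheta:Z\to\Sigma Z$ factor through $N$. Let $\zeta:A'\to A$ be such that $v\zeta$ factors through $\eta$ for all $v:A\to N$ with $v\eta=0$. Then $\tr_{A'}(\Sigma p\circ\vartheta\iota\zeta)=0$.
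\item If $\eta$ is general for $N$ and $N'$, then every composite $Z\to N\to\Sigma Z\to\Sigma N'$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $\vartheta\iota$ factors through $\Sigma\iota$, and so vanishes because $\Hom(A,\Sigma A)=0$. Thus $\vartheta=\vartheta'p$ for some $\vartheta':\Sigma A'\to\Sigma Z$. Since $\Hom(\Sigma A',\Sigma^2A')=0$, the morphism $\vartheta'$ factors through $\Sigma\iota$.

(2) Write $\vartheta=gf$ with $f:Z\to N$. As $f\iota\eta=0$, we have $f\iota\zeta=v'\eta$ for some $v':A\to N$. Therefore
\[
\tr_{A'}(\Sigma p\circ gv'\eta)=\tr_A(\Sigma^2\eta\circ\Sigma p\circ gv')=0 .
\]

(3) Let $\vartheta:Z\to\Sigma Z$ factor through $N$, and let $h:Z\to N'$. Part (2) applies to every $\zeta$, so $\Sigma p\circ\vartheta\iota=0$. By (1), $\vartheta=\Sigma(\iota\zeta)\circ p$. Since $\eta$ is general for $N'$, we have $h\iota\zeta=v'\eta$ for some $v'$. Hence $\Sigma h\circ\vartheta=\Sigma v'\circ\Sigma\eta\circ p=0$.
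\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
Fix $\theta\in\Z^n$ and a triangle $\xi$ with end terms $M$ and $N$. If $\eta$ has weight $m\theta$ and is optimal for $M\oplus N\oplus E_\xi$, then Lemma~\ref{l:identity} gives
\begin{equation}\label{e:support}
h_\theta(M)+h_\theta(N)=h_\theta(E_\xi)+\langle\theta,\mathbf c_\xi\rangle+u_\xi(Z)/m .
\end{equation}
Such an $\eta$ exists by Lemma~\ref{l:optimal}. So the left side of the theorem contains the right side, and the latter is a lattice polytope. It remains to find, for each $\theta$, a non-split $\xi$ and an $\eta$ as above with $u_\xi(Z)=0$.

Suppose first that some $\eta_1$ of weight in $\Z_{>0}\theta$, optimal for $M\oplus N$, has a cone $Z_1$ such that a non-zero morphism $\varepsilon:M\to\Sigma N$ factors through $\Sigma Z_1$. Let $\xi$ be the triangle defined by $\varepsilon$, and choose $\eta$ as above. Then $\eta\oplus\eta_1$ is optimal, hence general, for $M\oplus N$. Lemma~\ref{l:vanish}(3), applied to $Z\oplus Z_1$, gives $\varepsilon f=0$ for all $f:Z\to M$.

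If there is no such $\eta_1$, let $\xi$ be defined by any non-zero $\varepsilon':N\to\Sigma M$, and choose $\eta$ as above. For $f:Z\to N$ and $g:M\to\Sigma Z$ we have $\Sigma f\circ g=0$. Thus
\[
\tr_Z(\Sigma g\circ\varepsilon'f)=\tr_N(\Sigma(\Sigma f\circ g)\circ\varepsilon')=0,
\]
and $\varepsilon'f=0$. In both cases $u_\xi(Z)=0$.
\end{proof}

\subsection{Exchange compatibility}
We return to a realization with $T_{t_0}=\Sigma T$. When $r_{k;t}>1$, there may be non-split triangles between $M$ and $M^*$ whose middle terms are neither $U$ nor $U'$. The next result shows that the two exchange triangles suffice.

\begin{proposition}\label{p:compat}
Let $\pi$ be a finite path in $\T_n$ starting at $t_0$. There is an object $N_\pi$ with the following property. If a morphism $\eta$ in $\add T$ is general for $N_\pi$, then its cone $Z$ satisfies:
\begin{enumerate}
\item $\Sigma Z\in\add T_t*\add\Sigma T_t$ for each vertex $t$ of $\pi$;
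\item $u_\xi(Z)=0$ or $u_{\xi'}(Z)=0$, for the triangles \eqref{e:exch} of each edge of $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=T_{k;t}$. Choose $M_0\to M$ in $\add T_t$ such that the image of $\Hom(T_t,M_0)$ is the radical of $\Hom(T_t,M)$, and complete it to a triangle
\[
M_0\to M\xrightarrow{s}Y_{k;t}\to\Sigma M_0 .
\]
Then $\Hom(T_t,Y_{k;t})$ is the simple top of $\Hom(T_t,M)$. In particular $s\neq0$, and $\Hom(\phi,Y_{k;t})=0$ for every radical morphism $\phi$ in $\add T_t$. Let $N_\pi$ be the sum of the objects $T_{k;t}$ and $\Sigma^{-1}Y_{k;t}$, over all $k$ and all vertices $t$ of $\pi$.

Statement (1) holds at $t_0$ by \eqref{e:cone}. Assume it at $t$, and let the next edge lead to $t'$ and have label $k$. After removing a trivial summand, we have a triangle
\[
Z\xrightarrow{q}A^0\xrightarrow{\phi}A^1\xrightarrow{q'}\Sigma Z
\]
with $A^0,A^1\in\add T_t$ and $\phi$ radical.

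We claim that $M$ is not a summand of both $A^0$ and $A^1$. Suppose that it is. Choose split epimorphisms $e_0:A^0\to M$ and $e_1:A^1\to M$, and a section $j$ of $e_1$. Since $se_1\phi=0$, we have $se_1=hq'$ for some $h:\Sigma Z\to Y_{k;t}$. By Lemma~\ref{l:vanish}(3), the composite
\[
Z\xrightarrow{e_0q}M\xrightarrow{q'j}\Sigma Z\xrightarrow{h}Y_{k;t}
\]
vanishes. It equals $se_0q$, so $se_0$ factors through $\phi$ and is therefore zero. This contradicts $s\ne0$ and proves the claim. Put $\overline T=T_t/M$.

\smallskip\noindent\textbf{Case 1:} $A^0\in\add\overline T$. Every morphism $Z\to M$ factors through $q$, because $\Hom(\Sigma^{-1}A^1,M)=0$. As $\Hom(A^0,\Sigma M^*)=0$, we get $u_\xi(Z)=0$. The triangle $\xi$ shows that $A^1\in\add\overline T*\add\Sigma M^*$. Hence
\[
\Sigma Z\in\add\overline T*(\add\Sigma M^**\add\Sigma\overline T).
\]

\noindent\textbf{Case 2:} $A^1\in\add\overline T$. Every morphism $Z\to M^*$ factors through $q$, because $\Hom(\Sigma^{-1}A^1,M^*)=0$. As $\Hom(A^0,\Sigma M)=0$, we get $u_{\xi'}(Z)=0$. The triangle $\xi'$ shows that $\Sigma A^0\in\add M^**\add\Sigma\overline T$. Hence
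\[
\Sigma Z\in(\add\overline T*\add M^*)*\add\Sigma\overline T .
\]
In both cases the extensions in parentheses split, since $T_{t'}=\overline T\oplus M^*$ is rigid. This proves (2) for the edge and (1) at $t'$.
\end{proof}

The morphism $T_i\to0$ is general for every object. So Proposition~\ref{p:compat} applies to $Z=\Sigma T_i$ along every path.

\section{Categorical interpretations for $g$- and $c$-vectors}\label{s:gc}

\subsection{The skew-symmetrizer}
Using the morphisms in \eqref{e:init}, define for every object $N$ a vector $\mathbf g(N)\in\mathbb Q^n$ by
\begin{equation}\label{e:gdef}
r_i\,g_i(N)=k_{b_i'}(N)-k_{b_i}(N).
\end{equation}
Since $\Hom(T,\Sigma T)=0$ and $\dim\Hom(T_i^*,\Sigma T_j)=\delta_{ij}r_i$, we have $g_i(\Sigma T_j)=\delta_{ij}$. Put $D=\operatorname{diag}(r_1,\dots,r_n)$.

\begin{lemma}\label{l:sym}
The matrix $DB$ is skew-symmetric, and $r_{j;t}=r_j$ for all $j$ and $t$. For every triangle $\xi$, we have
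\begin{equation}\label{e:palu}
\Delta_\xi g_i=-\sum_jb_{ij}\,u_\xi(\Sigma T_j)/r_j .
\end{equation}
\end{lemma}

\begin{proof}
The cones of $b_i$ and $b_i'$ are $\Sigma T_i^*$ and $\Sigma T_i$. Apply Lemma~\ref{l:identity} to both morphisms and subtract. The terms $u_\xi(\Sigma T_i)$ and $u_\xi(\Sigma T_i^*)$ cancel, and we obtain
\begin{equation}\label{e:palu0}
r_i\,\Delta_\xi g_i=u_\xi(\Sigma U_i)-u_\xi(\Sigma U_i')=\sum_jb_{ji}\,u_\xi(\Sigma T_j).
\end{equation}
Let $\xi$ and $\xi'$ be the exchange triangles at $t_0$ in direction $k$. By Lemma~\ref{l:basic}, the right side of \eqref{e:palu0} is $r_kb_{ki}$ for $\xi$ and $0$ for $\xi'$. On the other hand,
\[
\Delta_\xi g_i-\Delta_{\xi'}g_i=g_i(\Sigma U_k')-g_i(\Sigma U_k)=-b_{ik}.
\]
So $r_ib_{ik}=-r_kb_{ki}$, and \eqref{e:palu0} becomes \eqref{e:palu}.

Any vertex may serve as the initial one, so $r_{j;t}b^t_{jk}=-r_{k;t}b^t_{kj}$ for all $t$. Let $t$ and $t'$ be joined by an edge labeled $k$, and let $j\ne k$. If $b^t_{jk}\neq0$, then $r_{j;t}=r_{k;t}|b^t_{kj}/b^t_{jk}|$, and the right side is the same at $t'$. If $b^t_{jk}=0$, then $b^t_{kj}=0$ and the $j$-th columns of $B_t$ and $B_{t'}$ agree. The exchange triangles of $T_{j;t}$ then have the same middle terms at $t$ and $t'$, and $r_{j;t}=r_{j;t'}$ by Lemma~\ref{l:basic}.
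\end{proof}

\subsection{$g$-vectors and $c$-vectors as ranks}

\begin{theorem}\label{t:gc}
For all $t$ and $k$, we have $\mathbf g_{k;t}=\mathbf g(T_{k;t})$, and the triangles \eqref{e:exch} satisfy
\[
u_\xi(\Sigma T_i)=r_i[c^t_{ik}]_+,\qquad u_{\xi'}(\Sigma T_i)=r_i[-c^t_{ik}]_+ .
\]
\end{theorem}

\begin{proof}
The statement on $g$-vectors holds at $t_0$. Assuming it at $t$, we prove the statement on $c$-vectors at $t$ and the statement on $g$-vectors at the neighbours of $t$.

By Proposition~\ref{p:compat}, there is a triangle
\[
\Sigma T_i\to A^0\xrightarrow{\phi}A^1\to\Sigma^2T_i
\]
with $A^0,A^1\in\add T_t$. Put $n_{ik}=[A^0:T_{k;t}]-[A^1:T_{k;t}]$. Since $\Hom(\Sigma T,\Sigma^2T_i)=0$, formula \eqref{e:palu} shows that $\mathbf g$ is additive on this triangle. Thus $\sum_kn_{ik}\mathbf g_{k;t}$ is the $i$-th standard basis vector. In other words, the matrix $(n_{ik})$ is the inverse of $G_t^\top$. By \eqref{e:dual}, $r_kn_{ik}=r_ic^t_{ik}$.

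The morphism $\eta=\Sigma^{-1}\phi$ has cone $\Sigma T_i$, and $k_\eta$ vanishes on $\add T_t$ because $\Hom(\Sigma^{-1}A^1,T_t)=0$. So $\Delta_\xi k_\eta=\Delta_{\xi'}k_\eta$. By Lemma~\ref{l:identity} this reads
\[
u_\xi(\Sigma T_i)+u_\xi(A^1)-u_\xi(A^0)=u_{\xi'}(\Sigma T_i)+u_{\xi'}(A^1)-u_{\xi'}(A^0).
\]
Lemmas~\ref{l:basic} and~\ref{l:sym} now give
\[
u_\xi(\Sigma T_i)-u_{\xi'}(\Sigma T_i)=r_kn_{ik}=r_ic^t_{ik}.
\]
One of the two terms on the left vanishes by Proposition~\ref{p:compat}(2). This proves the statement on $c$-vectors. Substituting it in \eqref{e:palu}, we get $\Delta_\xi\mathbf g=-B[\mathbf c_{k;t}]_+$. Comparison with \eqref{e:grec} gives $\mathbf g(T_{k;t'})=\mathbf g_{k;t'}$.
\end{proof}

\section{The denominator theorem and its applications}\label{s:den}

\subsection{Newton polytopes}

\begin{proposition}\label{p:trop}
Let $\pi$ be the path from $t_0$ to $t$, and let $\eta$ be a morphism in $\add T$ of weight $\theta$ which is general for $N_\pi$. Then $k_\eta(T_{j;t})=F_{j;t}[D\theta]$ for all $j$.
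\end{proposition}

\begin{proof}
Both sides vanish at $t_0$. Consider an edge of $\pi$, with the notation \eqref{e:exch}, and let $\mathbf c$ be the corresponding $c$-vector at the vertex of $M$. Lemma~\ref{l:identity} and Theorem~\ref{t:gc} give
\begin{align*}
k_\eta(M)+k_\eta(M^*)&=k_\eta(U)+\langle D\theta,[\mathbf c]_+\rangle+u_\xi(Z)\\
&=k_\eta(U')+\langle D\theta,[-\mathbf c]_+\rangle+u_{\xi'}(Z).
\end{align*}
The numbers $u_\xi(Z)$ and $u_{\xi'}(Z)$ are non-negative, and one of them is zero by Proposition~\ref{p:compat}. So $k_\eta$ satisfies the recursion \eqref{e:Frec} along $\pi$, with $v=D\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:newton}]
Let $\theta\in\Z^n$. By Lemma~\ref{l:optimal}, some morphism $\eta$ of weight $m\theta$ is optimal, and hence general, for $N_\pi\oplus T_{j;t}$. By Proposition~\ref{p:trop},
\[
F_{j;t}[D\theta]=\frac{k_\eta(T_{j;t})}m=h_\theta(T_{j;t})=\max_{L\subseteq HT_{j;t}}\langle D\theta,\rankv L\rangle .
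\]
The support functions of the two polytopes agree in all rational directions, so the polytopes are equal.
\end{proof}

Over an infinite field, it is not necessary to pass to a multiple of $\theta$.

\begin{corollary}\label{c:sat}
Let $K$ be infinite, $M=T_{j;t}$ and $A,A'\in\add T$. If $\theta$ is the weight of the morphisms $A'\to A$, then $\min_{\eta:A'\to A}k_\eta(M)=h_\theta(M)$.
\end{corollary}

\begin{proof}
By Remark~\ref{r:max}, some $\eta:A'\to A$ is general for $N_\pi$. For this morphism, $k_\eta(M)=F_{j;t}[D\theta]=h_\theta(M)$. The inequality $k_\eta(M)\ge h_\theta(M)$ holds for every $\eta$.
\end{proof}

\subsection{The denominator theorem}
Fix $i$ and $M=T_{j;t}$. We drop the index $i$ from $\gamma_i$ and from the morphisms in \eqref{e:init}, and write $f^*$ for $\Hom(f,M)$. Let $\beta$ be the $i$-th column of $B$. It is the weight of the morphisms $U_i'\to U_i$.

\begin{proof}[Proof of Theorem~\ref{t:den}]
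Part (1) follows from \eqref{e:d} and Theorem~\ref{t:newton}. Since $-r_ib_{il}/r_l=b_{li}$, it can be written as
\begin{equation}\label{e:dh}
r_id_i=-r_ig_i+h_\beta(M).
\end{equation}
Part (2) now follows from Corollary~\ref{c:sat}.

For (3), note that $\gamma^*=b'^*a^*$ and $\ker a^*=\im b^*$. Therefore
\[
k_\gamma(M)=\rk b^*+\dim(\im a^*\cap\ker b'^*).
\]
By Theorem~\ref{t:gc} and \eqref{e:gdef}, $-r_ig_i=k_b(M)-k_{b'}(M)$. It follows that
\begin{equation}\label{e:gamma}
-r_ig_i+k_\gamma(M)\le\dim\Hom(T_i,M),
\end{equation}
with equality if and only if $\ker b'^*\subseteq\im a^*$.

We check this inclusion under the factorization hypothesis of (3). An element of $\ker b'^*$ has the form $f\omega'$ with $f:\Sigma T_i\to M$. It lies in $\im a^*$ if the morphism $f\omega'\circ\Sigma^{-1}\omega:\Sigma^{-1}T_i\to M$ vanishes. For every $g:M\to\Sigma T_i$, the composite $gf$ factors through $\add\Sigma(T/T_i)$. Since $\Hom(T_i^*,\Sigma(T/T_i))=0$, we get $gf\omega'=0$. So $f\omega'\circ\Sigma^{-1}\omega$ pairs trivially with every $g$, and is zero. Thus \eqref{e:gamma} is an equality, and substituting it in (2) gives (3).
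\end{proof}

\begin{corollary}\label{c:cycles}
Let $K$ be any field.
\begin{enumerate}
\item If $\rho\in\End(T_i)$ factors through $\add(T/T_i)$, then $r_id_i\le k_\rho(M)$.
\item If no non-zero endomorphism of $T_i$ factors through $\add(T/T_i)$ or through $\Sigma^{-1}M$, then $d_i$ is the $i$-th entry of $\rankv HM$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The morphisms $a'$ and $b$ are left and right $\add(T/T_i)$-approximations, so $\rho=b\eta a'$ for some $\eta:U_i'\to U_i$. Let $L\subseteq HM$, and put $V=\Hom_\Gamma(HU_i,L)$, $V'=\Hom_\Gamma(HU_i',L)$ and $W=V\cap\ker\gamma^*$. The map $a'^*$ annihilates $\gamma^*V$, and $a'^*V'$ contains $(\eta a')^*W$. Hence
\[
\dim V-\dim V'\le\dim W-\dim(\eta a')^*W\le\dim\bigl(\ker\gamma^*\cap\ker(\eta a')^*\bigr).
\]
As $\ker\gamma^*\supseteq\im b^*$, the last number is at most $k_\gamma(M)-\rk\rho^*$. So $h_\beta(M)\le k_\gamma(M)-\rk\rho^*$, and we conclude by \eqref{e:dh} and \eqref{e:gamma}.

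(2) Let $\eta:U_i'\to U_i$. By hypothesis $b\eta a'=0$, so $\eta a'=ax$ for some $x:T_i\to T_i^*$. By rigidity, $x$ factors through $b'$, and every morphism $T_i\to U_i'$ factors through $a'$. So $\eta a'=\gamma sa'$ with $s\in\End(U_i')$. Then $\eta-\gamma s=zb'$ for some $z:T_i^*\to U_i$, and $z$ factors through $a$. Thus $\eta=\gamma s+s'\gamma$ with $s'\in\End(U_i)$.

It follows that $\gamma$ is general for every object. Hence $k_\gamma(M)=h_\beta(M)$, by Proposition~\ref{p:trop} and Theorem~\ref{t:newton}. The preceding proof shows that \eqref{e:gamma} is an equality, and \eqref{e:dh} gives $r_id_i=\dim\Hom(T_i,M)$.
\end{proof}

\begin{example}
In the cluster tube of rank $n+1$, an indecomposable rigid object of length less than $n$ has endomorphism algebra $K$. An indecomposable object $X$ of length $n$ has a two-dimensional endomorphism algebra. By \cite[Section 2.4]{FGL}, no non-zero endomorphism of $X$ factors through a maximal rigid object of which $X$ is not a summand. Any rigid object without the summand $X$ can be completed to such a maximal rigid object, by mutating at $X$ if necessary. So Corollary~\ref{c:cycles}(2) applies to every $i$ and every $M\notin\add\Sigma T$, and we recover the denominator theorem of \cite{FGL}.
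\end{example}

\begin{example}
Take the quiver with arrows $\alpha,\alpha':1\to2$, $\mu:2\to3$ and $\nu:3\to1$, and the potential given by the cycle through $\alpha$, $\mu$ and $\nu$. It is mutation equivalent to a quiver of affine type $\mathrm A$. The space $\Hom(U_3',U_3)$ has basis $\alpha,\alpha'$, and $\gamma_3$ is a non-zero multiple of $\alpha$. The projective module $HT_3$ is uniserial with dimension vector $(1,1,2)$. On it, $\alpha$ acts by zero and $\alpha'$ acts with rank one. Theorem~\ref{t:den}(3) gives $d_3=2-(1-0)=1$.
\end{example}

\subsection{General radical endomorphisms}

\begin{proof}[Proof of Theorem~\ref{t:kappa}]
Write the two triangles as in \eqref{e:exch}, and put $J=\rad\End(X)$. Choose $\rho\in J$ minimizing $k_\rho$ on each of $M$, $M^*$, $U$ and $U'$, and complete it to a triangle
\[
X\xrightarrow{\rho}X\xrightarrow{\iota}Z\xrightarrow{p}\Sigma X .
\]
By Lemma~\ref{l:identity}, $\Delta_\xi\kappa_X=u_\xi(Z)$ and $\Delta_{\xi'}\kappa_X=u_{\xi'}(Z)$. It therefore suffices to prove that $u_\xi(Z)\,u_{\xi'}(Z)\le1$.

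Equip $\Hom(Z,\Sigma Z)$ with the bilinear form $(\vartheta_1,\vartheta_2)=\tr_Z(\Sigma\vartheta_1\circ\vartheta_2)$. For $N\in\{M,M^*\}$, let $\Theta_N$ be the subspace of morphisms factoring through $\add N$. We compute the rank of the form on $\Theta_M\times\Theta_{M^*}$, and then bound it.

For $f:Z\to M$, $g:M^*\to\Sigma Z$, $f':Z\to M^*$ and $g':M\to\Sigma Z$, define scalars by
\[
\Sigma f\circ g=\alpha(f,g)\,\varepsilon',\qquad\Sigma f'\circ g'=\alpha'(f',g')\,\varepsilon .
\]
We have $\tr_Z(\Sigma g\circ\varepsilon f)=\alpha(f,g)\tr_M(\Sigma\varepsilon'\circ\varepsilon)$, and the last factor is non-zero. So the bilinear form $\alpha$ has rank $u_\xi(Z)$. Likewise $\alpha'$ has rank $u_{\xi'}(Z)$. Since
\[
(g'f,\,gf')=\alpha(f,g)\,\alpha'(f',g')\,\tr_{M^*}(\Sigma\varepsilon\circ\varepsilon'),
\]
the form has rank $u_\xi(Z)\,u_{\xi'}(Z)$ on $\Theta_M\times\Theta_{M^*}$.

Now put
\[
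\Theta=\{\vartheta\mid\Sigma p\circ\vartheta\iota\zeta=0\text{ for all }\zeta\in J\},\qquad
\Theta_0=\{\Sigma(\iota\zeta)\circ p\mid\zeta\in J\}\subseteq\Theta .
\]
As $J$ is an ideal, $\vartheta$ belongs to $\Theta$ if and only if $\Sigma p\circ\vartheta\iota$ lies in the orthogonal of $J$ in $\Hom(X,\Sigma^2X)$. This orthogonal is one-dimensional, since $\End(X)/J=K$. Together with Lemma~\ref{l:vanish}(1), this gives $\dim\Theta/\Theta_0\le2$. By Remark~\ref{r:max} and Lemma~\ref{l:vanish}(2), both $\Theta_M$ and $\Theta_{M^*}$ lie in $\Theta$. For $\vartheta\in\Theta$ and $\vartheta_0=\Sigma(\iota\zeta)\circ p\in\Theta_0$, we have
\[
(\vartheta_0,\vartheta)=\tr_X(\Sigma p\circ\vartheta\iota\zeta)=0,\qquad
(\vartheta,\vartheta_0)=\tr_{\Sigma X}\bigl(\Sigma(\Sigma p\circ\vartheta\iota\zeta)\bigr)=0 .
\]
So the form descends to $\Theta/\Theta_0$. If its rank on $\Theta_M\times\Theta_{M^*}$ were at least two, then $\Theta_M$ would map onto $\Theta/\Theta_0$. But the form vanishes on $\Theta_M\times\Theta_M$, because $M$ is rigid. It would then vanish on $\Theta\times\Theta$, a contradiction.
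\end{proof}

\begin{corollary}\label{c:kappa}
Let $K$ be algebraically closed and $r_1=\dots=r_n=1$. Let $M=T_{j;t}\not\cong\Sigma T_i$. Then $d_i\le\kappa_{T_i}(M)$. Equality holds if, along the path from $t_0$ to $t$, case \textup{(b)} of Theorem~\ref{t:kappa} occurs for $X=T_i$ only at edges which exchange $\Sigma T_i$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:basic}, every radical endomorphism of $T_i$ factors through $\add(T/T_i)$. So the inequality follows from Corollary~\ref{c:cycles}(1).

Let $\varphi$ be the additive function which agrees with $\kappa_{T_i}$ on indecomposables, except that $\varphi(\Sigma T_i)=-1$. It has the initial values of $d_i$. It suffices to check that it satisfies the recursion for denominator vectors \cite[(7.7)]{FZ} at each edge of the path, that is, relation (a) with $\varphi$ in place of $\kappa_X$.

If $\Sigma T_i$ occurs at neither end of the edge, this is the hypothesis. If $\Sigma T_i$ is exchanged, then its partner has $\varphi=1$ and both middle terms have $\varphi=0$. If $\Sigma T_i$ occurs at both ends, then $\varphi$ vanishes on all the other summands involved, and $\Sigma T_i$ is a summand of at most one middle term. In the last two cases, both sides of the relation are zero.
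\end{proof}

\begin{example}\label{ex:torus}
The inequality in Corollary~\ref{c:kappa} can be strict. Glue a torus from a square, place one puncture at the corner and one at the centre, and triangulate by the two sides and the four half-diagonals. Let $\cc$ be the cluster category of the non-degenerate potential of \cite{LF}, and let $i$ be one of the sides, which is a loop. By the description of the Jacobian algebra in \cite{Lad}, $\End(T_i)$ has dimension four and its radical has cube zero. Hence $\kappa_{T_i}(T_i)\ge2$. The object $T_i$ corresponds to the same loop with both ends notched, and \cite[Theorem 8.6]{FST} gives $d_i=1$ for this arc. So case (b) occurs at an edge which does not exchange $\Sigma T_i$.
\end{example}

\end{document}
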